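# Games and strategies form a category: an elementary proof for game settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhart and Hirschowitz introduced game settings. Their main theorem says that composition of strategies in a game setting is associative and unital up to isomorphism, and their second theorem says that innocent strategies form a subcategory. Their proofs use polynomial functors, lax colimits, exact squares and a distributivity law for Kan extensions. We prove each theorem in about a page, directly from the axioms. We also show that both of their axioms on copycat strategies are redundant.

One hypothesis needs care. If the zipping squares are pullbacks literally only "on objects", then associativity is false, and we give a finite counterexample. We prove associativity under a lifting condition that the original proof uses tacitly in a stronger form. Everything else we prove under the literal hypotheses.

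## 1. Introduction

A *game setting* [EH] records the plays and interactions of a game model, together with their projections. The main theorem of [EH], Theorem 2.15, reads:

> In any game setting, composition of strategies is associative up to isomorphism, and copycat strategies are units up to isomorphism.

Proposition 2.18 of [EH] is the version for boolean strategies. Theorem 4.13 says that, in an *innocent* game setting, the innocent strategies form a subcategory. Numbering and quotations refer to the arXiv version; I have not compared the wording of the proceedings version.

### Previous work

**The original proof.** This is the only proof for general game settings that I know of. It occupies Appendices A.3, A.4, B.2 and B.3 of [EH]. Composition is rewritten as a chain of Kan extensions and restrictions, and three kinds of lax colimit are introduced. The resulting diagrams are filled using Guitart's exact squares and his zig-zag criterion, a new distributivity lemma, a sheaf condition and a finality argument. The boolean and innocent cases take two more appendices, B.4 and B.6.

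**One concrete model.** Tsukada and Ong [TO] proved associativity and preservation of innocence for their sheaf model on justified sequences. The formula for composition used below is theirs. Innocence as a sheaf condition goes back to Hirschowitz and Pous [HP].

**Template games.** Melliès [M] and Eberhart, Hirschowitz and Laouar [EHL] give a conceptual construction of game models by slicing over a monad in a double category of spans. There an interaction is the same thing as a matching pair of plays. This need not hold in a game setting, so their construction does not give the theorem above.

**2-Segal objects.** The zipping axiom is the lowest case of the 2-Segal condition of Dyckerhoff–Kapranov [DK] and Gálvez-Carrillo–Kock–Tonks [GKT]. That condition is known to give associative convolution products; see also Stern [S]. Feller, Garner, Kock, Proulx and Weber [FGKPW] proved that unitality is automatic, by pasting pullbacks and then exhibiting one square as a retract of another. These results concern simplicial objects defined in all dimensions, with genuine pullbacks. To use them here, one would have to truncate the arguments, run them in spans of categories, and transfer the outcome to presheaves through discrete fibrations.

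### What is new

1. **A direct proof of the main theorem (§3).** It uses no auxiliary categories and no imported results. Its only lemma is proved by comparing two degenerate interactions. The boolean case is an immediate consequence.
2. **A direct proof of the innocence theorem (§4).**
3. **Fewer axioms (§5).** The two axioms of [EH] about copycat follow from the others.
4. **The exact hypothesis for associativity (§6).** Zipping on objects alone does not suffice. We determine exactly when the zipping bijection is an isomorphism of strategies.

Several ingredients are not new. The bijection used for associativity is the usual zipping bijection of game semantics and 2-Segal theory. The statement of Lemma 2 is the lowest case, for sets, of the theorem of [FGKPW]; it is used without proof in [EH, B.3]. The plan of §4, gluing first the interaction and then the states, is the one used in [TO] for a concrete model.

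## 2. Definitions and statement

Let $\mathbb A$ be a set of *arenas*. Suppose given a small category $\mathbb P_{A_0\dots A_n}$ for each list of arenas with $0\le n\le3$. For each weakly increasing word $i_0\dots i_m$ in $\{0,\dots,n\}$ with $0\le m\le 3$, suppose given a functor
$$\mathbb P_{A_0\dots A_n}\to\mathbb P_{A_{i_0}\dots A_{i_m}},\qquad z\mapsto z_{i_0\dots i_m}.$$
We use this notation for both objects and arrows. We require
$$z_{01\dots n}=z,\qquad (z_{i_0\dots i_m})_{j_0\dots j_k}=z_{i_{j_0}\dots i_{j_k}}.$$
For example, $(u_{0012})_{013}=u_{002}$.

These data are what [EH] calls a category-valued presheaf on $\mathbb A_{[1,4]}$. Objects of $\mathbb P_{AB}$ are *plays*, and objects of $\mathbb P_{ABC}$ and $\mathbb P_{ABCD}$ are *interactions*.

A functor $q$ is a *discrete fibration* if every arrow into an object $q(e)$ is the image of exactly one arrow into $e$, called its *lift*. The data form a **game setting** [EH, Definition 2.14] if the following hold for all arenas.

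* **(F)** The functor $\mathbb P_{ABC}\to\mathbb P_{AC}$, $u\mapsto u_{02}$, is a discrete fibration.
* **(C)** The functor $\mathbb P_A\to\mathbb P_{AA}$, $a\mapsto a_{00}$, is a discrete fibration.
* **(Z)** The two *zipping squares* are pullbacks on objects. That is, on objects $w$ of $\mathbb P_{ABCD}$:
  * $w\mapsto(w_{012},w_{023})$ is a bijection onto the pairs $(u,t)\in\mathbb P_{ABC}\times\mathbb P_{ACD}$ with $u_{02}=t_{01}$;
  * $w\mapsto(w_{123},w_{013})$ is a bijection onto the pairs $(u,t)\in\mathbb P_{BCD}\times\mathbb P_{ABD}$ with $u_{02}=t_{12}$.

### Strategies

A *strategy* $\sigma\colon A\to B$ is a presheaf on $\mathbb P_{AB}$. We write $x\cdot f$ for the restriction of an element $x$ along an arrow $f$. The composite of $\sigma$ with $\tau\colon B\to C$ is
$$(\sigma;\tau)(p)=\{(u,x,y)\mid u\in\mathbb P_{ABC},\ u_{02}=p,\ x\in\sigma(u_{01}),\ y\in\tau(u_{12})\},$$
with restrictions
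$$(u,x,y)\cdot h_{02}=(u',\ x\cdot h_{01},\ y\cdot h_{12})\qquad\text{for } h\colon u'\to u. \tag{1}$$
By (F), every arrow into $p$ is $h_{02}$ for exactly one such $h$. So this defines a presheaf, functorially in $\sigma$ and $\tau$.

A play $p\in\mathbb P_{AA}$ is *copycat* if $p=a_{00}$ for some $a$, necessarily $a=p_0$. The *copycat strategy* $\mathrm{id}_A$ has value $\{*\}$ on copycat plays and $\emptyset$ elsewhere. It is a presheaf by (C).

These are the concrete definitions of [EH, §§2.5–2.6]. That paper also writes them as the left Kan extensions of $u\mapsto\sigma(u_{01})\times\tau(u_{12})$ and of the terminal presheaf, along the functors in (F) and (C). The two descriptions agree. An element at $p$ of the left Kan extension of $X$ along a discrete fibration $q$ is a class of pairs $(f\colon p\to q(e),\ x\in X(e))$, and lifting $f$ gives the unique representative in which $f$ is an identity.

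### The lifting condition

Axiom (Z) says nothing about the arrows of $\mathbb P_{ABCD}$, whereas an isomorphism of presheaves must respect arrows. We need only the following.

* **(L)** For each $w\in\mathbb P_{ABCD}$, every arrow $f$ into $w_{03}$ equals $g_{03}$ for at least one arrow $g$ into $w$.

For plays ordered by prefix, this says that an interaction can be cut back to any prefix of its outer play.

Condition (L) holds as soon as either zipping square is a pullback of categories. For the first square, use (F) to lift $f$ to an arrow $h$ into $w_{023}$, and then to lift $h_{01}$ to an arrow $k$ into $w_{012}$. The pair $(k,h)$ is the required arrow of the pullback. The second square is symmetric.

The original proof also relies on (L). Its Lemma B.3 entails that $\mathbb P_{ABCD}\to\mathbb P_{ABD}$ is a discrete fibration, although only objects are checked there. Together with (F), that property implies (L).

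**Theorem 1.** *Let $\sigma\colon A\to B$, $\tau\colon B\to C$ and $\rho\colon C\to D$ be strategies in a game setting.*

* **(a)** *There are isomorphisms $\mathrm{id}_A;\sigma\cong\sigma\cong\sigma;\mathrm{id}_B$.*
* **(b)** *For every play $p$ there is a bijection $\alpha_p\colon((\sigma;\tau);\rho)(p)\to(\sigma;(\tau;\rho))(p)$.*
* **(c)** *If (L) holds, in particular if either zipping square is always a pullback of categories, then $\alpha$ is an isomorphism of presheaves.*

*All these maps are natural in the strategies. Thus, under (L), arenas and isomorphism classes of strategies form a category.*

Without (L), there may be no isomorphism at all between the two triple composites (§6).

## 3. Proof of Theorem 1

**Lemma 2.** *Let $u$ be an interaction with $u_{02}=p$.*

1. *If $u\in\mathbb P_{AAB}$ and $u_{01}$ is copycat, then $u=p_{001}$.*
2. *If $u\in\mathbb P_{ABB}$ and $u_{12}$ is copycat, then $u=p_{011}$.*

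*Proof.* The three ways of repeating an index of $u$ have the following faces.

| $w$ | $w_{012}$ | $w_{023}$ | $w_{013}$ | $w_{123}$ |
|---|---|---|---|---|
| $u_{0012}$ | $u_{001}$ | $u$ | $p_{001}$ | $u$ |
| $u_{0112}$ | $u_{011}$ | $u$ | $u$ | $u_{112}$ |
| $u_{0122}$ | $u$ | $p_{011}$ | $u$ | $u_{122}$ |

If $u_{01}=a_{00}$, then $u_{001}=a_{000}=u_{011}$. The first two rows are then objects of $\mathbb P_{AAAB}$ with the same faces $012$ and $023$. By (Z) they are equal, and column $013$ gives $u=p_{001}$.

If $u_{12}=b_{00}$, then $u_{112}=b_{000}=u_{122}$. The last two rows are then objects of $\mathbb P_{ABBB}$ with the same faces $013$ and $123$. By (Z) they are equal, and column $023$ gives $u=p_{011}$. ∎

**Proof of (a).** By Lemma 2, the maps
$$\sigma(p)\to(\mathrm{id}_A;\sigma)(p),\quad x\mapsto(p_{001},*,x),$$
$$\sigma(p)\to(\sigma;\mathrm{id}_B)(p),\quad x\mapsto(p_{011},x,*)$$
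are bijections. They commute with restriction along any $f\colon p'\to p$: take $h=f_{001}$, respectively $h=f_{011}$, in (1).

**Proof of (b).** Let $T(p)$ be the set of tuples $(w,x,y,z)$ with
$$w\in\mathbb P_{ABCD},\quad w_{03}=p,\quad x\in\sigma(w_{01}),\quad y\in\tau(w_{12}),\quad z\in\rho(w_{23}).$$
By the two halves of (Z), the maps
$$\ell\colon T(p)\to((\sigma;\tau);\rho)(p),\qquad \ell(w,x,y,z)=(w_{023},\,(w_{012},x,y),\,z),$$
$$r\colon T(p)\to(\sigma;(\tau;\rho))(p),\qquad r(w,x,y,z)=(w_{013},\,x,\,(w_{123},y,z))$$
are bijections. Put $\alpha_p=r\circ\ell^{-1}$.

**Proof of (c).** Let $\xi=(w,x,y,z)\in T(p)$ and $f\colon p'\to p$. By (L), choose $g\colon w'\to w$ with $g_{03}=f$. Put
$$\xi'=(w',\ x\cdot g_{01},\ y\cdot g_{12},\ z\cdot g_{23})\in T(p').$$
Applying (1) to $g_{023}$ and then to $g_{012}$ gives $\ell(\xi)\cdot f=\ell(\xi')$. Applying it to $g_{013}$ and then to $g_{123}$ gives $r(\xi)\cdot f=r(\xi')$. Hence
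$$\alpha_{p'}(\ell(\xi)\cdot f)=r(\xi')=\alpha_p(\ell(\xi))\cdot f.$$

Finally, the unit maps and $\alpha$ leave $x$, $y$ and $z$ unchanged, so they are natural in the strategies. ∎

**Corollary 3.** *In every game setting, with or without (L), boolean strategies form a category.*

*Proof.* A boolean strategy is a set of plays that contains the domain of every arrow into one of its members. These sets are exactly the supports $|\sigma|=\{p\mid\sigma(p)\ne\emptyset\}$ of strategies. The boolean composite of $|\sigma|$ and $|\tau|$ is
$$\{u_{02}\mid u_{01}\in|\sigma|,\ u_{12}\in|\tau|\}=|\sigma;\tau|.$$
The bijections in (a) and (b) give the required equalities of supports. ∎

## 4. Innocence

Suppose each $\mathbb P_{AB}$ has a chosen full subcategory, whose objects are called *views*. Let $X$ be a presheaf on $\mathbb P_{AB}$ and $p$ a play.

A *family on $p$ in $X$* assigns an element $x[f]\in X(v)$ to each arrow $f\colon v\to p$ from a view, in such a way that $x[fd]=x[f]\cdot d$ for all arrows $d\colon v'\to v$ between views. Each $x\in X(p)$ induces the family $f\mapsto x\cdot f$. Call $X$ **innocent** if every family is induced by exactly one element.

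This is equivalent to [EH, Definition 4.2], which asks that $X$ be isomorphic to the right Kan extension $\Pi Y$ of a presheaf $Y$ on views. Indeed, $(\Pi Y)(p)$ is the set of families on $p$ in $Y$, so an innocent presheaf is the extension of its restriction. Conversely, evaluation at identities identifies $\Pi Y$ with $Y$ on views. Under this identification each element of $(\Pi Y)(p)$ induces itself, so $\Pi Y$ is innocent.

By (F), interactions form a presheaf on $\mathbb P_{AC}$:
$$I_{ABC}(p)=\{u\in\mathbb P_{ABC}\mid u_{02}=p\},\qquad u\cdot h_{02}=u'\ \text{ for } h\colon u'\to u.$$
Call an arrow $h\colon t\to u$ of $\mathbb P_{ABC}$ a *probe* of $u$ if $t_{02}$ is a view.

An **innocent game setting** [EH, Definition 4.12] is a game setting with views that satisfies the following.

* **(I)** Each $I_{ABC}$ is innocent.
* **(IC)** Each $\mathrm{id}_A$ is innocent.
* **(G)** Let $u\in\mathbb P_{ABC}$ and let $ij$ be $01$ or $12$. Every arrow $e\colon v\to u_{ij}$ from a view has a factorisation $e=h_{ij}\,g$, with $h$ a probe of $u$, which is *generic*. This means that for every factorisation $e=h'_{ij}\,g'$, with $h'$ an arrow into $u$, there is an arrow $k$ with $h=h'k$ and $g'=k_{ij}\,g$.

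In [EH], (I) and (IC) together are called *locality*. Condition (G) is called *view-analyticity*, and uses the generic factorisations of Weber [W].

**Theorem 4.** *In an innocent game setting, the innocent strategies include the copycats and are closed under composition.*

*Proof.* Copycats are innocent by (IC). Let $\sigma\colon A\to B$ and $\tau\colon B\to C$ be innocent, and let $f\mapsto(u[f],x[f],y[f])$ be a family on $p$ in $\sigma;\tau$.

*Gluing the interaction.* By (I), there is exactly one $u\in I_{ABC}(p)$ with $u\cdot f=u[f]$ for all $f$. By (F), the map $h\mapsto h_{02}$ is a bijection from the probes of $u$ to the arrows from views into $p$, and the domain of $h$ is $u[h_{02}]$. Write $x[h]$ and $y[h]$ for $x[h_{02}]$ and $y[h_{02}]$. By (1), the family condition gives
$$x[h'k]=x[h']\cdot k_{01}\qquad\text{whenever $h'$ and $h'k$ are probes of $u$.} \tag{2}$$
Also by (1), the elements that induce our family are exactly the triples $(u,x,y)$ with
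$$x\cdot h_{01}=x[h]\quad\text{and}\quad y\cdot h_{12}=y[h]\qquad\text{for all probes $h$ of $u$.} \tag{3}$$

*Gluing the states.* For an arrow $e\colon v\to u_{01}$ from a view, choose a generic factorisation $e=h_{01}g$ as in (G), and put $s[e]=x[h]\cdot g$. Any factorisation $e=h'_{01}g'$ through a probe gives the same value, since by (G) and (2)
$$x[h']\cdot g'=x[h']\cdot k_{01}\cdot g=x[h]\cdot g.$$
In particular $s[ed]=x[h]\cdot(gd)=s[e]\cdot d$, so $s$ is a family on $u_{01}$ in $\sigma$.

Since $\sigma$ is innocent, its elements are determined by their restrictions to views. So the condition on $x$ in (3) is equivalent to
$$x\cdot(h_{01}g)=x[h]\cdot g\qquad\text{for all probes $h\colon t\to u$ and all $g\colon v\to t_{01}$ from views.}$$
This says precisely that $x$ induces $s$, which holds for exactly one $x$. The same argument, with $12$ and $\tau$ in place of $01$ and $\sigma$, gives exactly one $y$. ∎

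This proof uses neither (Z) nor (L).

## 5. The copycat axioms are redundant

**Proposition 5.** *(F) implies (C). Together, (F) and (I) imply (IC).*

*Proof.* For an object or arrow $z$ of $\mathbb P_{AA}$, projecting to $01$ shows that
$$z_{001}=z_{011}\ \Longrightarrow\ z_{00}=z. \tag{4}$$

For (C), let $f\colon p\to a_{00}$. Both $f_{001}$ and $f_{011}$ are arrows into $a_{000}$ whose projection to $02$ is $f$. They are equal by (F), so $f=(f_0)_{00}$ by (4). Thus $f_0\colon p_0\to a$ lifts $f$. It is the only lift, because $b_{00}=f$ implies $b=f_0$.

For (IC), the values of $\mathrm{id}_A$ have at most one element. So it suffices to show that $p$ is copycat whenever every view with an arrow into $p$ is copycat. For each such arrow $f\colon v\to p$, we have in $I_{AAA}$
$$p_{001}\cdot f=v_{001}=v_{011}=p_{011}\cdot f.$$
Hence $p_{001}=p_{011}$ by (I), and $p$ is copycat by (4). ∎

## 6. The lifting condition cannot be dropped

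Nothing above depends on this section. It shows that the hypothesis in Theorem 1(c) is a correction to the statement and not a cost of the method.

**Proposition 6.** *There is a game setting with four arenas, in which all the categories are finite posets, that has strategies with $(\sigma;\tau);\rho\not\cong\sigma;(\tau;\rho)$.*

*Proof.* Order four arenas as $A<B<C<D$, and let $W=\{1,2,3\}$. Attach a poset $Q_S$ to each nonempty set $S$ of arenas as follows. All strict inequalities are listed.

| $S$ | $Q_S$ |
|---|---|
| singletons, $AB$, $CD$ | one point |
| $AD$ | $\{p,q\}$ with $p<q$ |
| $BC$ | $W$ with $1<3$ and $2<3$ |
| $AC$, $ABC$, $ACD$ | $W$ with $1<3$ |
| $BD$, $BCD$, $ABD$ | $W$ with $2<3$ |
| $ABCD$ | $W$, discrete |

For $S'\subsetneq S$, define $Q_S\to Q_{S'}$ to be:

* the identity of $W$, if $Q_{S'}$ has underlying set $W$;
* the map $1,2\mapsto p$ and $3\mapsto q$, if $S'=AD$;
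* the unique map, if $Q_{S'}$ is a point.

These maps are monotone and compatible with composition. For a weakly increasing list $\Lambda$ of arenas with set of entries $S$, put $\mathbb P_\Lambda=Q_S$. For every other list, let $\mathbb P_\Lambda$ be empty. Deleting or repeating entries keeps a list weakly increasing, so this defines data as in §2.

*Axioms (F) and (C).* Each functor in (F) has empty domain or is an identity, except for $Q_{ACD}\to Q_{AD}$ and $Q_{ABD}\to Q_{AD}$. In these two, the arrow $p<q$ has the unique lift $1<3$, respectively $2<3$. The functors in (C) are identities.

*Axiom (Z).* There are three cases.

* For the list $(A,B,C,D)$, every map in both squares is the identity of $W$ on objects.
* Any other weakly increasing list of length four has two equal adjacent entries. Each square then has two opposite sides that are identities, so it is a pullback.
* Any remaining list has a decreasing adjacent pair. In each square, that pair occurs in one of the two triples. So the pullback is empty, as is $\mathbb P_\Lambda$.

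*The strategies.* Let $\sigma\colon A\to B$ and $\rho\colon C\to D$ have one element each. Define $\tau\colon B\to C$ by $\tau(3)=\tau(1)=\{0,1\}$, with the identity as restriction map, and $\tau(2)=\{*\}$.

Both triple composites have value $\tau(3)$ at $q$ and $\tau(1)\sqcup\tau(2)$ at $p$. In $(\sigma;\tau);\rho$, restriction along $p<q$ is computed in $Q_{ACD}$ and $Q_{ABC}$. It is therefore the injective map $\tau(3)\to\tau(1)$. In $\sigma;(\tau;\rho)$, it is computed in $Q_{ABD}$ and $Q_{BCD}$. It is therefore the non-injective map $\tau(3)\to\tau(2)$. So the two presheaves are not isomorphic. ∎

The proof of Theorem 1(c) uses only the four faces of the arrow $g$. The existence of these faces is also necessary.

**Proposition 7.** *In a game setting, the following are equivalent.*

1. *The map $\alpha$ is an isomorphism of presheaves for all $\sigma,\tau,\rho$.*
2. *For each $w\in\mathbb P_{ABCD}$ and each arrow $f$ into $w_{03}$, there are an object $w'\in\mathbb P_{ABCD}$ and four arrows $w'_{ijk}\to w_{ijk}$, for $0\le i<j<k\le3$, which agree on common edges and give $f$ on the edge $03$.*

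*Proof.* If (2) holds, the proof of Theorem 1(c) applies with the four arrows in place of the $g_{ijk}$.

Assume (1). By (F), lift $f$ to an arrow $h$ into $w_{023}$, and lift $h_{01}$ to an arrow $k$ into $w_{012}$. By (Z), their domains are the corresponding faces of some $w'$. Likewise lift $f$ to $m$ into $w_{013}$, and lift $m_{12}$ to $n$ into $w_{123}$. Their domains are the corresponding faces of some $w''$.

Let $\sigma,\tau,\rho$ be the presheaves represented by $w_{01},w_{12},w_{23}$, and let $\xi=(w,\mathrm{id},\mathrm{id},\mathrm{id})$. The restriction formula gives
$$\ell(\xi)\cdot f=\ell(w',k_{01},k_{12},h_{12}),\qquad r(\xi)\cdot f=r(w'',m_{01},n_{01},n_{12}).$$
Since $\alpha$ commutes with restriction and $r$ is injective, we get
$$w'=w'',\qquad k_{01}=m_{01},\qquad k_{12}=n_{01},\qquad h_{12}=n_{12}.$$
The other three edges agree by construction: $k_{02}=h_{01}$, $n_{02}=m_{12}$ and $h_{02}=m_{02}=f$. So $h,k,m,n$ are the required arrows. ∎
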